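\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\sS}{\mathsf S}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\pf}{\noindent\underline{\em Proof:}\quad}
\newcommand{\fin}{\ $\blacksquare$\medskip}

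\begin{document}

\begin{center}
{\LARGE On the Horn selection rule\\[2mm] for elliptic Macdonald polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that a structure constant of the elliptic Macdonald polynomials is non-zero exactly when the
classical Littlewood-Richardson coefficient is non-zero. The vanishing was stated without proof by
Mironov, Morozov and Zenkevich. We expand the elliptic operators
in the nome, with non-commuting coefficients built from trigonometric Cherednik operators. Each order of
the elliptic product then splits into finitely many ordinary products. A residue formula for stretched
coefficients turns this splitting into the exact selection rule.
\end{abstract}

{\small\tableofcontents}

\subsection*{\underline{List of main notations:}}
{\small

$\F=\Q(q,t)$, \ $\cP=\F[x_1^{\pm1},\dots,x_N^{\pm1}]$, \ $\La_N=\cP^{S_N}$;

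$\la,\mu,\nu$ -- signatures, i.e. non-increasing vectors in $\Z^N$; \ $\le$ -- the dominance order;

$\epsilon_I$ -- the indicator vector of a set $I$; \ $s_i=s_i(\la)=q^{\la_i}t^{N-i}$;

$\theta_\om(z)=\sum_{n\in\Z}\om^{(n^2-n)/2}(-z)^n$ -- the theta function with nome $\om$;

$e_r$, $P_\la$, $E_\la$ -- elementary, Macdonald and elliptic Macdonald polynomials;

$c^\nu_{\la\mu}$, $f^\nu_{\la\mu}$, $\cN^\nu_{\la\mu}$ -- structure constants of Schur polynomials, of $P_\la$ and of $E_\la$;

$\Gamma^\beta$ -- the shift $F(x)\mapsto F(q^{\beta_1}x_1,\dots,q^{\beta_N}x_N)$; \ $\sigma_a$ -- the transposition $(a,a+1)$;

$\cH$, $\cH_0$ -- the double affine Hecke algebra and its spherical part; \ $\CT$ -- the constant term.
}

\section{Introduction and summary}

The elliptic Macdonald polynomials $E_\la$ are the symmetric Laurent polynomials determined by $E_0=1$
and the elliptic Pieri rule
\begin{equation}\label{pieri}
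e_rE_\la=\sum_{|I|=r}\psi^\om_I(\la)\,E_{\la+\epsilon_I}\,,\qquad
\psi^\om_I(\la)=\prod_{\substack{i<j\\ i\notin I,\ j\in I}}\psi\Big(\frac{s_i}{s_j}\Big),\qquad
\psi(z)=\frac{\theta_\om(z/t)\,\theta_\om(tz/q)}{\theta_\om(z)\,\theta_\om(z/q)}\,.
\end{equation}
The sum runs over those $I$ for which $\la+\epsilon_I$ is a signature. The right hand side is a gauge
transform of the elliptic Ruijsenaars operators \cite{Ru} acting on $\la$, and their commutativity makes
(\ref{pieri}) consistent \cite{vDG}. At $\om=0$ one gets the Macdonald polynomials $P_\la$, and at $t=q$
the Schur polynomials. We study the elliptic Littlewood-Richardson coefficients
\begin{equation}\label{LR}
E_\la E_\mu=\sum_\nu\cN^\nu_{\la\mu}(q,t,\om)\,E_\nu\,.
\end{equation}
They are meromorphic in $q,t,\om$, and we identify them with their expansions in $\F[[\om]]$.

Coefficients of this type describe the algebra of surface defects in the superconformal index
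\cite{BFHR} and the elliptic deformation of the Wess-Zumino-Witten fusion ring \cite{vDG}. In \cite{MMZ},
which builds on \cite{AKMM}, the $E_\la$ were obtained by duality from polynomials proposed as
eigenfunctions of the Koroteev-Shakirov model with trigonometric coordinates. (See \cite{Ko} for recent
work on the eigenfunctions of that model.) It is stated in \cite[Section 3.2]{MMZ}, without proof, that
$\cN^\nu_{\la\mu}$ vanishes whenever $c^\nu_{\la\mu}$ does.

The Pieri rule shows that $\cN^\nu_{\la\mu}\ne0$ requires $\nu\le\la+\mu$ and, for partitions,
$\la,\mu\subset\nu$. The condition $c^\nu_{\la\mu}\neq0$ is much finer. By the theorem of Knutson and Tao
\cite{KT}, the triples with $c^\nu_{\la\mu}\neq0$ are the lattice points of a closed polyhedral cone,
which is cut out by the Horn inequalities.

{\bf The purpose of the paper} is to prove the full selection rule.

\begin{theorem}\label{main}
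For every $N$ and all signatures $\la,\mu,\nu$, the function $\cN^\nu_{\la\mu}(q,t,\om)$ is identically
zero if and only if $c^\nu_{\la\mu}=0$.
\end{theorem}

The case $\om=0$ is the Macdonald form of a conjecture of Stanley on Jack polynomials
\cite[Section 8]{St}. Graham and Hunziker \cite{GH} derived a related criterion from Stanley's positivity
conjecture. Explicit formulas for $f^\nu_{\la\mu}$ are known \cite{Sch,Yip}, but they do not display the
vanishing. For special families and recent developments see \cite{Na,AM,Mi}. We need the case $\om=0$ as
an input, and we include a proof because we know no published one.

The main work is the passage to $\om\ne0$, which is not a formal consequence. Indeed, $E_\la$ involves
polynomials $P_\kappa$ with $\kappa<\la$, and the Horn inequalities are not monotone in the dominance
order.

Our approach to this passage resembles a construction of Grekov and Zotov \cite{GZ}. They write an elliptic operator through
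series in $\om$ whose coefficients are trigonometric Cherednik operators. These series do not commute.
Nevertheless, the required identities can be proved term by term in the non-symmetric trigonometric
theory and then restricted to symmetric functions. They use this to take the limit $N\to\infty$ of the
Hamiltonians. We apply a similar scheme to the Pieri operators and to the product itself.

\subsection*{\underline{Outline of the paper and summary of results}}

In \textbf{Section 2} the Pieri operators are expressed through the Cherednik operators. After a
rescaling of the basis, the product (\ref{LR}) becomes $\sum_l\om^lB_l(F,G)$, where each $B_l$ belongs to
a class of bilinear maps that we call admissible.

In \textbf{Section 3} we show that an admissible map $B$ is a bidifference operator whose coefficients
are bounded at infinity.

In \textbf{Section 4} we prove that $B$ is a finite sum of ordinary products dressed by elements of $\cH_0$:
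\begin{equation}\label{tripod}
B(F,G)=\sum_i a_{0,i}\big(a_{1,i}F\cdot a_{2,i}G\big)\,,\qquad a_{k,i}\in\cH_0\,.
\end{equation}

In \textbf{Section 5} we derive a residue expansion for the coefficient of $P_{n\nu}$ in
$B(P_{n\la},P_{n\mu})$, valid for all $n\ge1$. It shows that vanishing for large $n$ forces vanishing
for $n=1$.

In \textbf{Section 6} the same expansion is used to settle the case $\om=0$.

In \textbf{Section 7} these steps are combined. Formula (\ref{tripod}) gives the vanishing far from the
Horn cone, and Section 5 extends it to every lattice point outside the cone.

\section{Pieri operators through the Cherednik operators}

\subsection{The trigonometric algebra}

Let $\cH$ be the algebra of operators on $\cP$ generated by the $x_a^{\pm1}$, by $\pi^{\pm1}$ and by
$T_1,\dots,T_{N-1}$, where
\begin{equation}\label{T}
T_a=t+\frac{tx_a-x_{a+1}}{x_a-x_{a+1}}\,(\sigma_a-1)\,,\qquad
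(\pi f)(x)=f(qx_N,x_1,\dots,x_{N-1})\,.
\end{equation}
The Cherednik operators are $C_i=t^{i-1}T_i\cdots T_{N-1}\,\pi\,T_1^{-1}\cdots T_{i-1}^{-1}$. We use three
standard facts \cite{Ch,Kn}.
\begin{itemize}
\item A symmetric Laurent polynomial $\varphi(C_1,\dots,C_N)$ acts on $P_\la$ by the scalar $\varphi(s(\la))$.
\item One has $\cP=\bigoplus_\la\cP_\la$, where $\cP_\la$ is spanned by the non-symmetric Macdonald
polynomials labelled by permutations of $\la$, and $\cP_\la\cap\La_N=\F P_\la$. The operators $T_a$ and
$\pi$ preserve $\cP_\la$, and $x_a^{\pm1}\cP_\la\subset\sum_j\cP_{\la\pm\epsilon_j}$.
\item The Hecke symmetrizer $\sS\in\cH$ projects $\cP$ onto $\La_N$ and is given by
\begin{equation}\label{S}
\sS f=\sum_{w\in S_N}w(\varkappa f)\,,\qquad
\varkappa={\rm const}\prod_{a<b}\frac{x_a-tx_b}{x_a-x_b}\,.
\end{equation}
\end{itemize}

Let $\cH_0$ be the algebra of operators $\sS h|_{\La_N}$ with $h\in\cH$. An element of $\cH_0$ is a finite
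sum $\sum_\beta a_\beta(x)\Gamma^\beta$, and its coefficients have poles in the torus only on the
hypersurfaces $x_a=q^jx_b$. It also has \emph{finite range}: it maps $P_\la$ to a combination of
$P_\kappa$ with $\kappa-\la$ in a finite set independent of $\la$.

\subsection{Main statement}

By the triple product formula,
\begin{equation}\label{rho}
\rho(z):=\frac{\theta_\om(tz)\,(1-z)}{\theta_\om(z)\,(1-tz)}=\exp\sum_{n\ne0}\rho_nz^n\,,\qquad
\rho_n=\frac{(1-t^n)\,\om^{|n|}}{|n|\,(1-\om^{|n|})}\,.
\end{equation}
Put $C^{[n]}=\sum_iC_i^n$. Its eigenvalues are those of $C^{[1]}$ with $(q,t)$ replaced by $(q^n,t^n)$.
Define commuting linear maps of $\cH_0$ by
$$
\mathsf R_n(a)=aC^{[n]}\,,\qquad \delta_n(a)=\frac{[C^{[n]},a]}{q^n-1}\,.
$$
Regarding $e_r$ as a multiplication operator, set
\begin{equation}\label{D}
\cD_r=\exp\Big(\sum_{n\ne0}\rho_n\,\delta_n(\mathsf R_{-n}-\delta_{-n})\Big)(e_r)\ \in\ \cH_0[[\om]]\,.
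\end{equation}
In particular $\cD_r=e_r+O(\om)$ and $\cD_N=e_N$.

\begin{theorem}\label{thD}
Let $g(\la)=\prod_{i<j}\prod_{k=0}^{\la_i-\la_j-1}\rho(q^kt^{j-i})$, and let $\iota$ be the
$\F[[\om]]$-linear automorphism of $\La_N[[\om]]$ with $\iota(E_\la)=g(\la)P_\la$. Then
$\iota\circ e_r=\cD_r\circ\iota$.
\end{theorem}

\pf Consider the matrix element from $P_\la$ to $P_{\la+\epsilon_I}$. The map $\delta_n$ multiplies it by
$\sum_{i\in I}s_i^n$, and $\mathsf R_{-n}-\delta_{-n}$ multiplies it by $\sum_{j\notin I}s_j^{-n}$. Hence
\begin{equation}\label{DP}
\cD_rP_\la=\sum_{|I|=r}\psi^0_I(\la)\prod_{i\in I,\ j\notin I}\rho(s_i/s_j)\ P_{\la+\epsilon_I}\,.
\end{equation}
Since $\theta_\om(z)/(1-z)$ is invariant under $z\to1/z$, we have
$$
\frac{\psi^\om_I(\la)}{\psi^0_I(\la)}=\prod_{\substack{i<j\\ i\notin I,\ j\in I}}
\rho\Big(\frac{s_j}{s_i}\Big)\rho\Big(\frac{s_i}{qs_j}\Big)\,,\qquad
\frac{g(\la+\epsilon_I)}{g(\la)}=\prod_{\substack{i<j\\ i\in I,\ j\notin I}}\rho\Big(\frac{s_i}{s_j}\Big)
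\prod_{\substack{i<j\\ i\notin I,\ j\in I}}\rho\Big(\frac{s_i}{qs_j}\Big)^{-1}.
$$
The product of these two ratios is the product of $\rho$'s in (\ref{DP}).\fin

Transport the multiplication by $\iota$:
\begin{equation}\label{star}
F\star G=\iota\big(\iota^{-1}F\cdot\iota^{-1}G\big)=\sum_{l\ge0}\om^lB_l(F,G)\,,\qquad
P_\la\star P_\mu=\sum_\nu\frac{g(\nu)}{g(\la)g(\mu)}\,\cN^\nu_{\la\mu}P_\nu\,.
\end{equation}
We call a symmetric $\F$-bilinear map $B:\La_N\times\La_N\to\La_N$ \emph{admissible} if it has the
following two properties.
\begin{itemize}
\item[(A1)] $B(F,\cdot)\in\cH_0$ for every $F$, and the shifts $\Gamma^\beta$ occurring in $B(F,\cdot)$ lie
in a finite set independent of $F$.
\item[(A2)] $B(P_\la,P_\mu)$ is a combination of $P_\nu$ with $\nu\le\la+\mu$.
\end{itemize}

\begin{corollary}\label{adm}
Every $B_l$ is admissible.
\end{corollary}

\pf Write $\iota^{-1}F=\varphi(e_1,\dots,e_N)$. Then $F\star G=\varphi(\cD_1,\dots,\cD_N)G$ by Theorem
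\ref{thD}. The coefficient of $\om^l$ is a sum of words in multiplication operators and in at most $l$
Taylor coefficients of the $\cD_r$, of orders between $1$ and $l$. This gives (A1).

By (\ref{pieri}), the monomial $\prod_re_r^{\la_r-\la_{r+1}}$, where $\la_{N+1}=0$, equals $E_\la$ plus
terms $E_\kappa$ with $\kappa<\la$. Multiplying such monomials adds the signatures. This gives (A2).\fin

\section{Admissible maps as difference operators}

\begin{proposition}\label{bidiff}
An admissible map has the form of a finite sum
\begin{equation}\label{bid}
B(F,G)=\sum_{\beta,\gamma}h_{\beta\gamma}(x)\,\Gamma^\beta F\ \Gamma^\gamma G\,.
\end{equation}
Each $h_{\beta\gamma}$ is an $\F$-linear combination of products, possibly empty, of factors
$(1-q^jx_b/x_a)^{-1}$ with $a<b$ and $j\in\Z$.
\end{proposition}

\pf We repeatedly use Dedekind's lemma: distinct multiplicative maps from a monoid to a field are linearly
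independent.

Write $B(F,\cdot)=\sum_\gamma b_\gamma(F)\Gamma^\gamma$, with $\gamma$ in the finite set of (A1). Choose
$G_k\in\La_N$ so that the square matrix $(\Gamma^\gamma G_k)$ is invertible. Then $b_\gamma(F)$ is a
combination of the functions $B(G_k,F)$ with rational coefficients independent of $F$. This gives
(\ref{bid}), and the $h_{\beta\gamma}$ are unique.

Take an irreducible hypersurface in the torus which is not of the form $x_a=q^jx_b$. At its generic point
the points $q^\gamma x$ lie in distinct $S_N$-orbits. So the $G_k$ can be chosen with
$\det(\Gamma^\gamma G_k)$ non-zero there, and $h_{\beta\gamma}$ has no pole along this hypersurface. Since
$B$ respects the total degree, uniqueness also shows that $h_{\beta\gamma}$ is homogeneous of degree zero.

For $J\subset\{1,\dots,N\}$, let $\deg_J$ be the order of growth when the variables $x_a$, $a\in J$, are
multiplied by a large parameter. Denote the leading term by a bar. If $F,G$ are monomials in
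$e_1,\dots,e_N$, then (A2) gives $\deg_JB(F,G)\le\deg_JF+\deg_JG$. Suppose that the maximum of
$\deg_Jh_{\beta\gamma}$ is positive. Then for all such $F,G$
$$
\sum\bar h_{\beta\gamma}\,\Gamma^\beta\bar F\ \Gamma^\gamma\bar G=0\,,
$$
where the sum runs over the pairs attaining the maximum. The $\bar e_r$ generate the field of rational
functions that are symmetric separately in the variables inside and outside $J$. Hence the maps
$F\mapsto\Gamma^\beta\bar F$ are distinct, and we have a contradiction with Dedekind's lemma. Thus
$\deg_Jh_{\beta\gamma}\le0$ for all $J$.

Now write $h_{\beta\gamma}=p(x)/\prod_e(1-q^{j_e}x^{w_e})$, where $p$ is a Laurent polynomial and each $e$
is an edge $a\to b$ with $a<b$ and $w_e=\epsilon_b-\epsilon_a$. An exponent $v$ of $p$ has zero sum, and
$\sum_{a\in J}v_a$ is at most the number of edges entering $J$. By the integral max-flow min-cut theorem,
$v$ is the sum of the $w_e$ over a subset of the edges. It remains to use
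$z/(1-q^jz)=q^{-j}\big((1-q^jz)^{-1}-1\big)$.\fin

\section{Splitting into ordinary products}

\subsection{Main statement}

In this Section $\F$ is replaced by its algebraic closure.

\begin{theorem}\label{thtri}
Every admissible map is a finite sum of the form (\ref{tripod}).
\end{theorem}

The statement is local in $x$, and it is proved with two lemmas. The first solves a graded version of the
problem, using the filtration by orbits familiar from \cite{CG,Ka}. The second identifies the completions
of $\cH$ with the graded model, in the manner of \cite{BK,Va}.

\subsection{The graded model}

Take a disjoint union of linearly oriented quivers of type $A$, and a complex space $V$ of dimension $N$
graded by its vertices. Let $Y$ be the space of representations $\Phi$ of the quiver on $V$, and let
$\mathbf G$ be the group of graded automorphisms of $V$. It has finitely many orbits on $Y$, with
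connected stabilizers.

A \emph{word} $\bi=(i_1,\dots,i_N)$ lists the degrees of the successive quotients of a complete graded
flag. Let $\tilde Y_\bi$ be the smooth variety of pairs ($\Phi$, a $\Phi$-invariant graded flag of type
$\bi$), and let $\tilde Y=\bigsqcup_\bi\tilde Y_\bi$. With coefficients in $\F$ and Borel-Moore homology, put
$$
Z=H^*_{\mathbf G}({\rm pt})\,,\qquad
M=H^*_{\mathbf G}(\tilde Y)=\bigoplus_\bi\F[y_1,\dots,y_N]\,,\qquad
A=H_*^{\mathbf G}(\tilde Y\times_Y\tilde Y)\,.
$$
The ring $M$ is free of finite rank over $Z$. The convolution algebra $A$ acts on it by
$a(f)={\rm pr}_{1*}(a\cap{\rm pr}_2^*f)$.

By \cite{VV}, this action is faithful, and $A$ is generated by the projectors $1_\bi$, the $y_k$ and the
\emph{crossings} from the word $\sigma_k\bi$ to the word $\bi$. Up to sign, the crossing is
\begin{equation}\label{cross}
\frac{\sigma_k-1}{y_k-y_{k+1}}\quad\text{if }i_k=i_{k+1}\,,\qquad\qquad
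(y_k-y_{k+1})^{h}\sigma_k\quad\text{if }i_k\ne i_{k+1}\,,
\end{equation}
where $h\in\{0,1\}$ counts the arrows between $i_k$ and $i_{k+1}$ in one fixed direction.

\begin{lemma}\label{graded}
Let $B:M\times M\to M$ be $Z$-bilinear, with $B(f,\cdot)\in A$ and $B(\cdot,g)\in A$ for all $f,g$. Then
$B$ is a finite sum of maps $(f,g)\mapsto a_0(a_1f\cdot a_2g)$ with $a_0,a_1,a_2\in A$.
\end{lemma}

\pf Let $O$ be the orbit of $\Phi$, let $\mathbf G_O$ be the stabilizer, and let $\cB_O$ be the fibre of
$\tilde Y$ over $\Phi$. Put
$$
Z_O=H^*_{\mathbf G_O}({\rm pt})\,,\qquad M_O=H^*_{\mathbf G_O}(\cB_O)\,,\qquad
N_O=H_*^{\mathbf G_O}(\cB_O)\,.
$$
We first collect two facts.

(a) The cohomology of the full flag variety surjects onto that of the Springer fibre of $\Phi$ \cite{HS}.
Choose a one-parameter group with distinct weights on the graded pieces of $V$, increasing by one along
the arrows. Its fixed locus in the Springer fibre is $\cB_O$. By the localization theorem, the cohomology
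of the variety of graded flags surjects onto $H^*(\cB_O)$. So $H^*(\cB_O)$ is even. By Leray-Hirsch, $M_O$
is free over $Z_O$, is spanned over $Z_O$ by the image of $M$, and is dual to $N_O$.

(b) There is a word $\bj$ such that the image of $\tilde Y_\bj$ in $Y$ is the closure $\bar O$. Indeed,
$\bar O$ has a resolution by invariant partial flags in which every step is concentrated at one vertex
\cite{Re}, and we may refine these flags.

For a closed invariant set $K\subset Y$, let $M_K$ and $A_K$ be the equivariant homology of the parts of
$\tilde Y$ and $\tilde Y\times_Y\tilde Y$ lying over $K$. By (a), the homology over each orbit is even.
Therefore $M_K\subset M$ and $A_K\subset A$, and for an orbit $O$ open in $K$
$$
M_K/M_{K\setminus O}=N_O\,,\qquad
A_K/A_{K\setminus O}=N_O\otimes_{Z_O}N_O={\rm Hom}_{Z_O}(M_O,N_O)\,.
$$
Cap products and proper push-forwards commute with restriction to open subsets. So for $a\in A_K$ the map
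$M\to M_K\to N_O$ is the restriction $M\to M_O$ followed by the corresponding element of
${\rm Hom}_{Z_O}(M_O,N_O)$. Also $A_K$ is a two-sided ideal.

Suppose that all $B(f,\cdot)$ and $B(\cdot,g)$ lie in $A_K$. We use induction on the number of orbits in
$K$, the case $K=\varnothing$ being trivial. Let $O$ be open in $K$. Compose $B$ with $M_K\to N_O$, and
extend the result $Z_O$-bilinearly to $M\otimes_ZZ_O$. In each argument this map kills the kernel of the
surjection $M\otimes_ZZ_O\to M_O$. Hence it defines
$$
B_O:\ M_O\otimes_{Z_O}M_O\to N_O\,.
$$
Since $M_O$ is free, $B_O$ is a sum of maps $(f,g)\mapsto\varphi_1(f)\varphi_2(g)v$, with $Z_O$-linear
forms $\varphi_1,\varphi_2$ and $v\in N_O$.

Take $\bj$ as in (b). The part of $\tilde Y_\bj$ over $O$ is open in $\tilde Y_\bj$, so
$1_\bj N_O=1_\bj M_O$ by Poincar\'e duality. The unit $1_\bj$ of this ring is part of a $Z_O$-basis. Choose
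$a_1,a_2\in1_\bj A$ inducing $f\mapsto\varphi_1(f)1_\bj$ and $g\mapsto\varphi_2(g)1_\bj$. Choose
$a_0\in A1_\bj$ inducing a map with $1_\bj\mapsto v$. All three classes lie in $A_{\bar O}\subset A_K$.
The map $a_0(a_1f\cdot a_2g)$ then satisfies the hypothesis for $K$ and induces
$\varphi_1(f)\varphi_2(g)v$.

After subtracting such maps we may assume $B_O=0$. The image of $M$ spans $M_O$, so all $B(f,\cdot)$ and
$B(\cdot,g)$ now lie in $A_{K\setminus O}$.\fin

\subsection{Completions}

Fix an orbit $\Omega$ of the group $S_N\ltimes q^{\Z^N}$ in $(\F^*)^N$. Let $\hat\cP_\zeta$ be the
completion of $\cP$ at $\zeta$, let $\hat\cP=\prod_{\zeta\in\Omega}\hat\cP_\zeta$, and let $1_\zeta$ be
the idempotent of the factor $\hat\cP_\zeta$. The algebra $\cH$ acts on $\hat\cP$. The space
$\hat\cH=\hat\cP\cH$ is an algebra, because $T_a\varphi-\sigma_a(\varphi)T_a\in\hat\cP$ for
$\varphi\in\hat\cP$.

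Choose a set of representatives of $\F^*/q^\Z$ which is stable under multiplication by $t^{\pm1}$. Write
$\zeta_a=u_aq^{r_a}$, where $u_a$ is a representative. The $u_a$ are the vertices of our quiver, with $u$
joined to $tu$.

Order the coordinates of $\zeta$ by increasing value of the integer $Nr_a+a$. This gives a word
$\bi(\zeta)$ in the letters $u_a$. If $a$ is the $k$-th coordinate in this order, put
$y_k=\log(x_a/\zeta_a)$. Thus $\hat\cP_\zeta=\F[[y_1,\dots,y_N]]$ is identified with the completion of
$1_{\bi(\zeta)}M$. Let $\hat Z$ be the completion of $Z$ at the origin, and let $\hat A=\hat Z\otimes_ZA$.

\begin{lemma}\label{dict}
For one of the two linear orientations of the quiver,
$1_\zeta\hat\cH1_{\zeta'}=1_{\bi(\zeta)}\hat A1_{\bi(\zeta')}$ for all $\zeta,\zeta'\in\Omega$.
\end{lemma}

\pf We compute the blocks of the generators from (\ref{T}).
\begin{itemize}
\item The operator $\pi$ shifts all the integers $Nr_a+a$ by one. Its blocks are identity maps in the
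coordinates $y$.
\item If $\zeta_a\ne\zeta_{a+1}$, the block $1_\zeta T_a1_\zeta$ is multiplication by a power series.
\item If $r_a\ne r_{a+1}$, then $\sigma_a$ does not change the order of the coordinates, and the fraction
in (\ref{T}) is a unit. So $1_\zeta T_a1_{\sigma_a\zeta}$ is a unit times the identity map.
\item If $r_a=r_{a+1}$, the coordinates $a,a+1$ occupy consecutive places $k,k+1$. For $u_a=u_{a+1}$ the
block of $T_a-t$ is a unit times the first operator in (\ref{cross}). For $u_a\ne u_{a+1}$ the block
$1_\zeta T_a1_{\sigma_a\zeta}$ is a unit times the second one, with $h=1$ exactly when $u_{a+1}=tu_a$.
\end{itemize}
This proves the inclusion $\subset$.

The points with a given word correspond to the increasing sequences of $N$ integers that are distinct
modulo $N$. These are the minimal coset representatives of the extended affine symmetric group modulo
$S_N$. Reducing the length step by step, we join any of them to $(1,\dots,N)$ by $\pi^{\pm1}$ and by
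steps with $r_a\ne r_{a+1}$. So $\hat\cH$ contains the identity map between any two points with the same
word. At the sequence $(1,\dots,N)$ all $r_a$ vanish, and every crossing occurs. This proves $\supset$.\fin

\subsection{Proof of Theorem \ref{thtri}}

\pf Extend $B$ to $\cP$ by $B(f,g)=B(\sS f,\sS g)$. By (\ref{S}) and (\ref{bid}), it is a finite sum of
terms $h(x)\,w(f)\,w'(g)$ with rational $h$ and $w,w'\in S_N\ltimes q^{\Z^N}$. By (A1), the operators
$B(f,\cdot)$ and $B(\cdot,g)$ lie in $\cH$.

Let $\cT$ be the span of the maps
\begin{equation}\label{cT}
(f,g)\mapsto h_0(\sS h_1f\cdot\sS h_2g)\,,\qquad h_0,h_1,h_2\in\cH\,.
\end{equation}
It suffices to show that $B\in\cT$, since we can then apply $\sS$ and restrict to $\La_N$. The space $\cT$
is a $\cP$-module. By flatness of completion, it is enough to show that $1_\zeta B\in\hat\cP_\zeta\cT$ for
every point $\zeta$.

The space $\hat\cP\cT$ contains all maps (\ref{cT}) with $h_i\in\hat\cH$. Indeed, a basis of $\cP$ over
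$\La_N$ is a basis of $\hat\cP$ over its $S_N$-invariants. These invariants commute with $\sS$, so they
can be moved from $h_1$ and $h_2$ into $h_0\in\hat\cP\cH$.

The operator $1_\zeta B(f,\cdot)$ lies in a fixed finitely generated $\hat\cP_\zeta$-module, and it depends
continuously on the germs of $f$ at finitely many points. Submodules of such a module are closed, and
$\cP$ is dense in any finite product of its completions. Hence $1_\zeta B(f,\cdot)\in\hat\cH$ for all
$f\in\hat\cP$. The same holds in the other argument.

Now $1_\zeta B$ is a finite sum of blocks $1_\zeta B(1_{\zeta_1}\cdot\,,1_{\zeta_2}\cdot)$. In a block,
each $w$ and $w'$ acts by a permutation of the $y_k$ which respects the letters. So the block is
$\hat Z$-bilinear. By Lemma \ref{dict} it satisfies the hypothesis of Lemma \ref{graded} over $\hat Z$.
That hypothesis describes the kernel of a map of finitely generated $Z$-modules, so it commutes with the
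flat extension $Z\to\hat Z$. Therefore the block is a finite sum of maps $a_0(a_1f\cdot a_2g)$ with
$$
a_0\in1_{\bi(\zeta)}\hat A1_\bj\,,\qquad a_1\in1_\bj\hat A1_{\bi(\zeta_1)}\,,\qquad
a_2\in1_\bj\hat A1_{\bi(\zeta_2)}\,.
$$

Choose $\eta\in\Omega$ with word $\bj$ and with pairwise distinct $r_a$. By Lemma \ref{dict} we may regard
the $a_i$ as elements of $\hat\cH$, with $a_0=a_01_\eta$, $a_1=1_\eta a_1$ and $a_2=1_\eta a_2$. The
function $\varkappa$ is a unit at $\eta$, and $1_\eta\sS1_\eta=\varkappa1_\eta$ by (\ref{S}). Hence
$$
a_0(a_1f\cdot a_2g)=a_0\,\varkappa^{-2}1_\eta\big(\sS a_1f\cdot\sS a_2g\big)\,,
$$
and this map lies in $\hat\cP_\zeta\cT$.\fin

\section{Stretched coefficients}

\subsection{Main statement}

\begin{theorem}\label{thstr}
Let $B$ be admissible. If $P_{n\nu}$ does not occur in $B(P_{n\la},P_{n\mu})$ for all large $n$, then
$P_\nu$ does not occur in $B(P_\la,P_\mu)$.
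\end{theorem}

By (A2) we may assume $|\nu|=|\la|+|\mu|$. We write the coefficient as a constant term and expand it in
residues.

\subsection{The constant term}

For sets of variables $x,x'$ let $|x|$ be the product of the variables, and put
$$
\Pi(x/x')=\prod_{a,b}\frac{(tx_a/x'_b;q)_\infty}{(x_a/x'_b;q)_\infty}\,,\qquad
\Delta(x)=\prod_{a\ne b}\frac{(x_a/x_b;q)_\infty}{(tx_a/x_b;q)_\infty}\,.
$$
Let $x^{(k)}$ consist of $k$ variables, with $x^{(N)}=x$. Put $\la_{N+1}=0$ and
\begin{equation}\label{leg}
L_\la(x)=\CT_{x^{(1)},\dots,x^{(N-1)}}\ \prod_{k=1}^N|x^{(k)}|^{\la_k-\la_{k+1}}
\prod_{k=1}^{N-1}\Pi\big(x^{(k+1)}/x^{(k)}\big)\,\Delta\big(x^{(k)}\big)\,.
\end{equation}
Then $L_\la$ is a non-zero multiple of $P_\la$ \cite{AOS}. This follows by induction on $N$ from the
Cauchy identity and the orthogonality of the $P_\la$ with weight $\Delta$ \cite[VI.4, VI.9]{Mac}. Hence
\begin{equation}\label{Zn}
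\mathcal Z(n)=\CT_x\ \Delta(x)\,L_{n\nu}(1/x)\,B(L_{n\la},L_{n\mu})(x)
\end{equation}
is a non-zero multiple of the coefficient of $P_{n\nu}$ in $B(P_{n\la},P_{n\mu})$.

We work in the field $\Q(t)((q))$, as follows. Replace each $(z;q)_\infty$ by $(z;q)_m$. Expand in powers
of $t$ and of the arguments of $\Pi$. By Appendix A, the truncated $L_\la$ and the constant terms of
monomials against the truncated $\Delta$ have rational coefficients in $q,t$. Their denominators are
products of factors $1-t^aq^b$ with $a\ge1$ and $b\ge0$. They agree modulo $q^m$ with the untruncated
series. The truncated $L_{n\la}$ and $L_{n\mu}$ are symmetric and lie in finite-dimensional spaces
independent of $m$. So the truncated version $\mathcal Z_m(n)$ of (\ref{Zn}) tends $q$-adically to
$\mathcal Z(n)$.

Insert (\ref{bid}) and three copies of (\ref{leg}), inverting all variables in the copy for $\nu$. The
variables now sit at the vertices of a star-shaped quiver $Q$, with $x$ at the centre. The legs of $\la$
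and $\mu$ point to the centre, and the leg of $\nu$ points away from it.

Let $\cI$ be the set of all variables and $d=|\cI|$. Define $\chi\in\Z^\cI$ to be
$$
\la_{k+1}-\la_k\,,\qquad\mu_{k+1}-\mu_k\,,\qquad\nu_k-\nu_{k+1}
$$
at the $k$-th vertices of the three legs, and $\nu_N-\la_N-\mu_N$ at the centre. The entries of $\chi$ sum
to zero. So the integrand is homogeneous of degree zero, and we may multiply it by
$\prod_{a\in\cI}(1-x_a)^{-1}$ without changing the constant term.

By Proposition \ref{bidiff}, $\mathcal Z_m(n)$ is a linear combination of a fixed finite number of
expressions
\begin{equation}\label{graphCT}
q^{n(\la_N|\beta|+\mu_N|\gamma|)}\ \CT\ x^{-n\chi}\prod_e\frac{1-\alpha_ex^{w_e}}{1-c_ex^{w_e}}\,,
\end{equation}
with coefficients in $\F$ independent of $m$ and $n$. Here $e:a\to b$ runs over the edges of a graph on
$\cI\cup\{0\}$, with $x^{w_e}=x_b/x_a$ and $x_0=1$. There are four kinds of edges.
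\begin{enumerate}
\item From a variable at the tail of an arrow of $Q$ to a variable at its head, with
$(\alpha_e,c_e)=(tq^j,q^j)$. Here $j$ runs over $m$ consecutive integers starting from $0$, $\beta_b$ or
$\gamma_b$.
\item Between distinct variables at one vertex of $Q$, with $(\alpha_e,c_e)=(q^j,tq^j)$ and $0\le j<m$.
\item A fixed finite set of edges $a\to b$ between central variables, with $a<b$ and
$(\alpha_e,c_e)=(0,q^j)$.
\item One edge $0\to a$ for each $a\in\cI$, with $(\alpha_e,c_e)=(0,1)$.
\end{enumerate}
Every directed cycle contains an edge of the second kind, so the expansions in powers of $t$ make sense.

\subsection{Residues}

Put $\varepsilon=1/(d+1)$ and $\chi'=\chi+\varepsilon(1,\dots,1)$. For a spanning tree $\tau$ there is a
unique expansion $\chi'=\sum_{e\in\tau}p_ew_e$. If $J$ is the branch cut off from $0$ by $e$, then
\begin{equation}\label{flow}
p_e=\pm\big(\chi(J)+\varepsilon|J|\big)\,,\qquad\chi(J)=\sum_{a\in J}\chi_a\,.
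\end{equation}
So $|p_e|\ge\varepsilon$. Call $\tau$ \emph{positive} if all $p_e>0$. This notion does not change when
$\chi$ is replaced by $n\chi$ with $n\ge1$.

Consider points $\xi$ with coordinates $\xi_a=q^{-r_a}t^{-k_a}$, where $r,k\in\Z^\cI$. Call $e$
\emph{active} if $c_e\xi^{w_e}=1$, and let $\mathcal E_\xi$ be the set of active edges. Put
\begin{equation}\label{toric}
\mathcal M_\xi=\Big\{z\in\C^{\mathcal E_\xi}:\ \sum_e|z_e|^2w_e=\chi'\Big\}\Big/U(1)^\cI\,,
\end{equation}
where $z_e$ has weight $w_e$. Active edges contain no directed cycle, so $\mathcal M_\xi$ is compact. No
non-empty set of entries of $\chi'$ sums to zero. Hence the support of every $z$ contains a spanning tree,
the torus acts freely, and $\mathcal M_\xi$ is a smooth toric manifold. It is non-empty exactly when
$\mathcal E_\xi$ contains a positive tree. Let $y=(y_a)_{a\in\cI}$ be the Chern classes associated with
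the torus $U(1)^\cI$.

\begin{lemma}\label{res}
For all $n\ge1$, the constant term in (\ref{graphCT}) equals
\begin{equation}\label{ressum}
(-1)^d\sum_\xi\xi^{-n\chi}\int_{\mathcal M_\xi}\exp(-n\langle\chi,y\rangle)\,\Psi_\xi(y)\,,
\end{equation}
where, with $x_a=\xi_a\exp(y_a)$,
\begin{equation}\label{Psi}
\Psi_\xi=\prod_e(1-\alpha_ex^{w_e})\prod_{e\notin\mathcal E_\xi}\frac1{1-c_ex^{w_e}}
\prod_{e\in\mathcal E_\xi}\frac{\langle w_e,y\rangle}{1-\exp\langle w_e,y\rangle}\,.
\end{equation}
\end{lemma}

This is a residue formula of Jeffrey-Kirwan type \cite{JK,SV}. Its proof is in Appendix A.

\subsection{Proof of Theorem \ref{thstr}}

\pf Below, the constants do not depend on $m$, $n$ or $\xi$. The dimension of $\mathcal M_\xi$ is bounded,
and $|k_a|\le d$ whenever $\mathcal M_\xi\neq\varnothing$.

For an edge of the first or second kind, $\alpha_e$ and $c_e$ contain the same power of $q$. So its
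contribution to (\ref{Psi}) lies in $\Q(t)[[q]][[y]]$. The same is true for the other edges, and the
contribution of the edge $0\to a$ is divisible by $q^{\max(r_a,0)}$. Integration over $\mathcal M_\xi$ is
a $\Q$-linear function of the Taylor coefficients. Hence the integral in (\ref{ressum}) is a polynomial in
$n$ of bounded degree, with coefficients in
$$
q^{r^+}\Q(t)[[q]]\,,\qquad r^+=\sum_a\max(r_a,0)\,.
$$
For fixed $\xi$ this polynomial converges as $m\to\infty$.

Let $\tau\subset\mathcal E_\xi$ be a positive tree. For $e\in\tau$, the number $j_e=\langle w_e,r\rangle$
is the exponent of $q$ in $c_e$, so it is bounded below. By (\ref{flow}), the coefficients of $\chi$ along
$\tau$ are non-negative and bounded, while those of $\chi'$ are bounded and at least $\varepsilon$.
Pairing both expansions with $r$ gives
\begin{equation}\label{est}
\langle\chi,r\rangle\ge-{\rm const}\,,\qquad
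\langle\chi,r\rangle+r^+\ge\langle\chi',r\rangle\ge\varepsilon\max_a|r_a|-{\rm const}\,.
\end{equation}

Note that $\xi^{-n\chi}=q^{n\langle\chi,r\rangle}t^{n\langle\chi,k\rangle}$. By (\ref{est}), for fixed $n$
the $q$-orders of the terms of (\ref{ressum}) tend to infinity with $r$, uniformly in $m$. So we may let
$m\to\infty$ termwise. Collecting terms, we get
\begin{equation}\label{exppol}
\mathcal Z(n)=\sum_{u\ge u_0}\ \sum_{|v|\le v_0}q^{un}t^{vn}\,p_{uv}(n)\qquad\text{for all }n\ge1\,.
\end{equation}
Here the $p_{uv}$ are polynomials over $\Q(t)((q))$, and the $q$-orders of all their coefficients have a
common lower bound.

Suppose that some $p_{uv}$ is non-zero. Take the least such $u$, and let $l$ be the least power of $q$
occurring in the $p_{uv}$ with this $u$. For large $n$, the coefficient of $q^{un+l}$ in (\ref{exppol}) is
$\sum_vt^{vn}\,[q^l]p_{uv}(n)$. This is non-zero for large $n$, because the non-zero summand with the
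greatest $v$ has the greatest degree in $t$. That contradicts the hypothesis. So all $p_{uv}$ vanish, and
$\mathcal Z(1)=0$.\fin

\section{The trigonometric case}

\begin{proposition}\label{trig}
If $c^\nu_{\la\mu}=0$, then $f^\nu_{\la\mu}(q,t)=0$.
\end{proposition}

\pf Assume $|\nu|=|\la|+|\mu|$, and apply Section 5 to $B(F,G)=FG$. Then $\beta=\gamma=0$, and there are no
edges of the third kind.

Let $X$ be a representation of $Q$ whose bases at the vertices are indexed by the variables. For a
subrepresentation $U$ put $\chi(U)=\sum_v\chi_v\dim U_v$, where $\chi_v$ is the value of $\chi$ at the
vertex $v$.

At $t=q$ the function (\ref{leg}) is proportional to the Schur polynomial. By Weyl's integration formula,
$c^{n\nu}_{n\la,n\mu}$ is therefore the dimension of the space of polynomial functions of $X$ that
transform by the character $\det^{n\chi}$ (cf. \cite{DW}). These numbers vanish for all $n\ge1$ by
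saturation \cite{KT}. King's criterion \cite{Ki} now says that every $X$ has a subrepresentation $U$ with
$\chi(U)\le-1$.

We can choose $U$ invariant under all automorphisms of $X$. Indeed,
$\chi(U+U')+\chi(U\cap U')=\chi(U)+\chi(U')$. So the subrepresentations minimizing $\chi$ are closed under
sums, and we take the largest one.

Fix $\xi$ and take $m>\max_{a,b}|r_a-r_b|$. We show that the integral in (\ref{ressum}) is zero. A point
$z$ in (\ref{toric}) defines matrices as follows.
\begin{itemize}
\item The active edges of the first kind give a representation $X=(X_h)$ of $Q$, with $h$ running over the
arrows. An entry $(X_h)_{ba}$ can be non-zero only if $k_b=k_a$ and $r_b\ge r_a$.
\item The active edges of the second kind give nilpotent matrices $\Phi_v$. An entry $(\Phi_v)_{ba}$ can be
non-zero only if $k_b=k_a+1$ and $r_b\ge r_a$.
\end{itemize}
Let $z_a$ be the coordinate of the edge $0\to a$, with $z_a=0$ if this edge is not active. The Hermitian
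matrices
$$
\mathfrak m_v=\sum_{h:\,u\to v}X_hX_h^*-\sum_{h:\,v\to u}X_h^*X_h+[\Phi_v,\Phi_v^*]
$$
preserve the grading by $k$. The equation in (\ref{toric}) reads
\begin{equation}\label{diag}
\mathfrak m_{aa}+|z_a|^2=\chi_a+\varepsilon\,.
\end{equation}

The series $\Psi_\xi$ is divisible by the product of the forms $\langle w_e,y\rangle$ over all edges with
$\alpha_e\xi^{w_e}=1$. Up to sign, this product is the Euler class of the sum of the line bundles of
weights $w_e$ on $\mathcal M_\xi$. We define a section of this sum, one component for each such edge.
\begin{itemize}
\item For an arrow $h:u\to v$ there is one such edge $a\to b$ for each pair with $k_b=k_a+1$ and
$r_b\ge r_a$. Assign to it the entry $(X_h\Phi_u-\Phi_vX_h)_{ba}$.
\item At a vertex $v$ there is one such edge $a\to b$ for each pair $a\ne b$ with $k_b=k_a$ and
$r_b\ge r_a$. Assign to it the entry $(\mathfrak m_v)_{ba}$.
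\end{itemize}

Suppose that this section vanishes at $z$. Then $\Phi$ is an endomorphism of $X$, and $\mathfrak m$ is
diagonal. As $1+\Phi$ is an automorphism, $U$ is invariant under $\Phi$. Let $\Theta$ be the orthogonal
projector onto $U$. Invariance of $U$ gives
$$
{\rm tr}(\mathfrak m\Theta)=\sum_h\|\Theta X_h(1-\Theta)\|^2+\sum_v\|\Theta\Phi_v(1-\Theta)\|^2\ge0\,.
$$
Therefore, by (\ref{diag}),
$$
\chi(U)={\rm tr}(\mathfrak m\Theta)+\sum_a\Theta_{aa}\big(|z_a|^2-\varepsilon\big)\ge-\varepsilon d>-1\,,
$$
which is a contradiction.

So the section vanishes nowhere, the Euler class is zero, and the integral vanishes. Thus every term of
(\ref{ressum}) is zero in the limit $m\to\infty$, and $\mathcal Z(1)=0$.\fin

Using the off-diagonal part of the moment map as a section is an idea of Martin \cite{Mar}. The argument
was also guided by Teleman's treatment of unstable strata \cite{Te}.

\section{Proof of the selection rule}

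\begin{theorem}\label{thadm}
If $B$ is admissible and $c^\nu_{\la\mu}=0$, then $P_\nu$ does not occur in $B(P_\la,P_\mu)$.
\end{theorem}

\pf By Theorem \ref{thtri} and the finite range property, the coefficient of $P_{n\nu}$ in
$B(P_{n\la},P_{n\mu})$ is a linear combination of coefficients $f^{\nu'}_{\la'\mu'}$. The triples
$(\la',\mu',\nu')$ lie within a distance of $n(\la,\mu,\nu)$ that is bounded independently of $n$.

The point $(\la,\mu,\nu)$ lies outside the closed Horn cone, so the distance from $n(\la,\mu,\nu)$ to the
cone tends to infinity. For large $n$ all these $f^{\nu'}_{\la'\mu'}$ vanish by Proposition \ref{trig}.
Now apply Theorem \ref{thstr}.\fin

\noindent\underline{\em Proof of Theorem \ref{main}:}\quad
Let $c^\nu_{\la\mu}=0$. By Corollary \ref{adm} and Theorem \ref{thadm}, $P_\nu$ does not occur in any
$B_l(P_\la,P_\mu)$. Hence $\cN^\nu_{\la\mu}=0$ by (\ref{star}).

Conversely, at $t=q$ all coefficients in (\ref{pieri}) are regular and equal to one. So
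$\cN^\nu_{\la\mu}(q,q,\om)=c^\nu_{\la\mu}$.\fin

\begin{corollary}
A product $E_{\la^{(1)}}\cdots E_{\la^{(k)}}$ contains $E_\nu$ if and only if the corresponding product of
Schur polynomials contains the Schur polynomial labelled by $\nu$. Moreover, for any $n\ge1$,
$\cN^{n\nu}_{n\la,n\mu}\neq0$ if and only if $\cN^\nu_{\la\mu}\ne0$.
\end{corollary}

\pf For the first claim, iterate Theorem \ref{main} and use $c^\nu_{\la\mu}\ge0$. The converse follows by
setting $t=q$. The second claim follows from saturation \cite{KT}.\fin

\subsection*{\underline{An example for $N=3$}}

Take $\la=\mu=(2,2,0)$ and $\nu=(3,3,2)$. The containment and dominance conditions hold, but the Horn
inequality $\nu_1\ge\la_2+\mu_2$ fails. From (\ref{pieri}) we find $E_\mu=e_2^2-\psi(qt)\,e_1e_3$.

The operator $e_2^2$ takes $\la$ to $\nu$ only through $(3,2,1)$. For $e_1e_3$ we apply $e_3$ first and
pass through $(3,3,1)$. Therefore
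$$
\cN^\nu_{\la\mu}=\psi(q^2t)\cdot\psi(qt)\psi(q^2t^2)-\psi(qt)\cdot\psi(q^2t)\psi(q^2t^2)=0\,.
$$

\section{Discussion}

\paragraph{Which deformations obey the Horn rule?}
The theta function enters the proof only through Corollary \ref{adm}. So Theorem \ref{thadm} covers every
formal deformation of the Macdonald product by admissible maps. The same mechanism may work for other root
systems, but Sections 4 and 5 use type $A$ in an essential way.

\paragraph{What is the value in multiplicity one?}
Factorization into theta functions is also expected in \cite{MMZ}, in the cases where the Macdonald
coefficient factorizes. This is related to Stanley's hook product conjecture \cite{St,AM}. Our result
concerns only the support and does not address factorization or positivity. It also does not exclude zeros
at special values of $q,t,\om$.

\paragraph{Towards finite level.}
The fusion rings of \cite{vDG} arise from (\ref{pieri}) when the parameters satisfy a truncation condition.
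It is natural to ask whether their supports are described by the quantum Horn inequalities. The expansion
(\ref{exppol}) requires generic $q$ and $t$, so this needs a further argument.

\section*{Appendix A: Proof of Lemma \ref{res}}
\addcontentsline{toc}{section}{Appendix A: Proof of Lemma \ref{res}}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\subsection*{\underline{Sum over trees}}

First let all $\alpha_e$ and $c_e$ be independent variables, except that $\alpha_e=0$ for the edges of the
fourth kind. Expand in powers of the $c_e$. We claim that
\begin{equation}\label{tree}
\CT\ x^{-n\chi}\prod_e\frac{1-\alpha_ex^{w_e}}{1-c_ex^{w_e}}
=\sum_{\tau\ \rm positive}x_\tau^{-n\chi}\,
\frac{\prod_e(1-\alpha_ex_\tau^{w_e})}{\prod_{e\notin\tau}(1-c_ex_\tau^{w_e})}\,,
\end{equation}
where $x_\tau$ solves $c_ex^{w_e}=1$ for all $e\in\tau$. For $d=1$ this is a residue identity with
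independent couplings, of the kind used in \cite[Appendix C]{GZ}.

Let all $\alpha_e=0$. The left hand side is then $\sum\prod_ec_e^{p_e}$, taken over the integer vectors
$p\ge0$ with $\sum_ep_ew_e=n\chi$. For the edges of the fourth kind, relax $p_e\ge0$ to
$p_e\ge-\varepsilon$. This does not change the set of integer points. The resulting polyhedron is simple,
and its vertices are the positive trees.

An integer point of the tangent cone at $\tau$ is given by arbitrary integers $p_e\ge0$ for $e\notin\tau$.
So the generating function of this cone is
$x_\tau^{-n\chi}\prod_{e\notin\tau}(1-c_ex_\tau^{w_e})^{-1}$. Brion's theorem \cite{Br,BP} states that the
generating function of the integer points of a pointed rational polyhedron is the sum of those of its
vertex cones. This gives (\ref{tree}) for $\alpha_e=0$.

In general, write
$$
\frac{1-\alpha_ex^{w_e}}{1-c_ex^{w_e}}=\frac{\alpha_e}{c_e}+\frac{1-\alpha_e/c_e}{1-c_ex^{w_e}}
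$$
and expand the product. Every subgraph that appears contains all edges of the fourth kind. Apply the
previous case to each subgraph, and collect the terms with the same $\tau$. This proves (\ref{tree}).

The semigroup of non-negative integer circulations is generated by the directed cycles, and the flows with
given boundary form a finitely generated module over it. So any such constant term is a rational function
whose denominator is a product of factors $1-\prod_{e\in\rm cycle}c_e$. At the values of Section 5, each
product $\prod_{e\in\rm cycle}c_e$ contains a positive power of $t$. Hence the rational function is regular
there, and it specializes to the constant term in (\ref{graphCT}).

\subsection*{\underline{Specialization}}

Give $\alpha_e$ its value from Section 5, and let $c_e$ be its value times $\exp(u_e)$. Group the positive
trees according to the point $\xi=x_\tau|_{u=0}$. The trees belonging to $\xi$ are the positive trees in
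$\mathcal E_\xi$, that is, the fixed points of $U(1)^{\mathcal E_\xi}$ on $\mathcal M_\xi$.

Put $x_a=\xi_a\exp(y_a)$ and $\ell_e=\langle w_e,y\rangle+u_e$. The point $x_\tau$ corresponds to the
solution $y=y_\tau$ of the equations $\ell_e=0$, $e\in\tau$. The tangent weights at the fixed point $\tau$
are the $\ell_e(y_\tau)$ with $e\in\mathcal E_\xi\setminus\tau$.

Let $\Psi_\xi(y,u)$ be the series (\ref{Psi}) with the deformed $c_e$, and with $\ell_e$ in place of
$\langle w_e,y\rangle$ in the last product. The term of $\tau$ in (\ref{tree}) equals
$$
(-1)^d\,\xi^{-n\chi}\ \frac{\exp(-n\langle\chi,y_\tau\rangle)\,\Psi_\xi(y_\tau,u)}
{\prod_{e\in\mathcal E_\xi\setminus\tau}\ell_e(y_\tau)}\,.
$$
By the localization formula \cite{AB}, the sum of these terms is $(-1)^d\xi^{-n\chi}$ times the equivariant
integral of $\exp(-n\langle\chi,y\rangle)\Psi_\xi(y,u)$ over the compact manifold $\mathcal M_\xi$. This
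integral is a power series in $u$. Setting $u=0$ gives (\ref{ressum}).\fin

\end{document}
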